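\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T^d}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\Avg}[1]{\Bigl\langle #1\Bigr\rangle}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\intzi}{\int_0^\infty}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title[Condensation in an inhomogeneous, non-isothermal plasma]
{Bose--Einstein condensation for the Kompaneets equation in an inhomogeneous, non-isothermal plasma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Bose--Einstein condensation, Kompaneets equation, radiation diffusion}
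\subjclass[2020]{35Q85, 35K65, 35B40}

\begin{abstract}
The Kompaneets equation describes how Compton scattering reshapes the spectrum of photons in a plasma. Its mathematical theory has required the plasma to be spatially uniform and held at a fixed temperature. We remove both restrictions: the photons diffuse in space, and the temperature solves a heat equation driven by the energy they lose. On the torus in any dimension, and for data of any size, we prove that there is a unique global solution, that the temperature stays bounded above and below, and that every non-zero photon distribution converges uniformly to a Bose--Einstein equilibrium. The rate is at least algebraic, and is exponential unless the limit is a Planck state. If the photon number exceeds an explicit function of the total energy, a condensate forms in finite time, and it then grows forever at every point of space. In particular, below an explicit temperature, every non-uniform state of local thermal equilibrium condenses.
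\end{abstract}

\maketitle

\section{Introduction}\label{sIntro}

When a plasma is sufficiently hot or dilute, it exchanges energy with radiation mostly by Compton scattering. Kompaneets~\cite{Komp} showed that the occupation number $f$ of photons of energy $x>0$ then satisfies
\begin{equation}\label{eKomp}
 \partial_t f=\frac1{x^2}\partial_x\bigl[x^4(\theta\,\partial_xf+f+f^2)\bigr],
\end{equation}
where $\theta$ is the electron temperature. For the number density $n=x^2f$ this reads $\partial_tn=\partial_xJ$, with
\begin{equation}\label{eJ}
 J=J(\theta,n)=\theta\,(x^2\partial_xn-2xn)+n(n+x^2).
\end{equation}
The flux vanishes on the Bose--Einstein distributions
\[
 \hat n_{\theta,\mu}(x)=\frac{x^2}{e^{x/\theta+\mu}-1},\qquad \mu\ge0 .
\]
Among these the Planck state $\mu=0$ holds the most photons, but it holds only finitely many, while scattering formally conserves their number. Zel'dovich and Levich~\cite{ZL} argued that photons can flow to zero energy, and Caflisch and Levermore~\cite{CL} used the quantum entropy to predict that any surplus ends up there. It is customary to call an out-flux at $x=0$ a Bose--Einstein condensate, and we do so too.

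For constant $\theta$ this picture has been established. Escobedo, Herrero and Vel\'azquez~\cite{EHV} constructed unique global solutions of~\eqref{eKomp} with no boundary condition at $x=0$, and found some that develop an out-flux. The long-time dynamics were first determined for two simplified equations, a parabolic one by Levermore, Liu and Pego~\cite{LLP} and a hyperbolic one by Ballew, Iyer and Pego~\cite{BIP}. Equation~\eqref{eKomp} itself was then treated by Ballew, Iyer, Levermore, Liu and Pego~\cite{BILLP}, in the work closest to ours. They proved that solutions converge in $L^1$ to an equilibrium, that photons are lost at the rate $n(t,0)^2$, and that the loss never stops once it has begun. See~\cite{EM,CE} for the underlying Boltzmann--Compton equation.

These results concern a uniform radiation field in contact with an infinite heat bath. In an actual plasma the photons travel, and the energy they give up heats the electrons. For this reason models of radiative transfer couple Compton scattering to spatial diffusion and to an equation for the temperature; see~\cite{Pom,Win}, and~\cite{GKS} for a recent computation. The coupling takes away the comparison principle and the $L^1$ contraction, on which~\cite{LLP,BIP,BILLP} rest. It also raises the possibility that the temperature blows up. We know of no large-data existence or convergence theorem for the coupled problem.

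The purpose of this paper is to prove one. We consider a plasma at rest with constant density, and we retain Compton scattering, photon diffusion and heat conduction. With $y\in\T=\mathbb R^d/\mathbb Z^d$ denoting position, the unknowns $n(t,y,x)\ge0$ and $\theta(t,y)>0$ satisfy
\begin{align}
 \partial_tn&=D\Delta n+\partial_xJ(\theta,n),\label{eN}\\
 c\,\partial_t\theta&=\kappa\Delta\theta+S,\qquad
 S=\intzi\bigl(n(n+x^2)-4\theta xn\bigr)\,dx.\label{eT}
\end{align}
Here $\Delta$ and $\nabla$ act on $y$. The diffusivity $D$, the heat capacity $c$ and the conductivity $\kappa$ are arbitrary positive constants. (The diffusivity does not depend on $x$ because the Thomson cross section does not.) The source $S$ is $\int J\,dx$, the rate at which the photons lose energy. The isothermal problem is formally the case $c=\infty$. We write $\avg{\cdot}$ for the integral over $\T$, and set
\[
 N=\intzi n\,dx,\qquad E=\intzi xn\,dx,\qquad
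 \cN(t)=\avg{N},\qquad \cE=\avg{E+c\theta}.
\]
Thus $\cN$ is the total photon number and $\cE$ is the total energy. The \emph{critical number} $N_c(\cE)$ is the photon number of the Planck state with total energy $\cE$:
\begin{equation}\label{eNc}
 N_c(\cE)=2\zeta(3)\,\theta^3,\qquad\text{where}\quad c\theta+\frac{\pi^4}{15}\theta^4=\cE,\quad\theta>0.
\end{equation}

We call initial data \emph{admissible} if $n_0$ is continuous on $\T\times(0,\infty)$, $\theta_0$ is Lipschitz, and for some $A\ge1$
\begin{equation}\label{eData}
 0\le n_0(y,x)\le Ae^{-x/A},\qquad A^{-1}\le\theta_0(y)\le A.
\end{equation}
A \emph{solution} is a pair $n\ge0$, $\theta>0$ that is continuous for $t\ge0$, $x>0$, is of class $C^{1,2}$ and satisfies the equations for $t>0$, $x>0$, and obeys a bound $n\le Ce^{-x/C}$ on each compact time interval. Nothing is prescribed at $x=0$.

\begin{theorem}\label{tMain}
Let $d\ge1$. For all admissible data, \eqref{eN}--\eqref{eT} has a unique global solution. There are positive constants $\theta_\pm$ and $C$, depending only on $A,d,D,c,\kappa$, such that
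\begin{equation}\label{eBounds}
 \theta_-\le\theta\le\theta_+,\qquad n\le Ce^{-x/C}\qquad\text{for all }t\ge0.
\end{equation}
The energy $\cE$ is constant, and $\cN(t)$ decreases to a limit $\cN_\infty$. If $n_0\not\equiv0$, then the following hold.
\begin{enumerate}
\item We have $0<\cN_\infty\le N_c(\cE)$, and there is exactly one equilibrium $(\hat n_{\theta_\infty,\mu},\theta_\infty)$ with photon number $\cN_\infty$ and total energy $\cE$. As $t\to\infty$,
\begin{equation}\label{eConv}
 \omega(t):=\sup_{y,x}|n(t,y,x)-\hat n_{\theta_\infty,\mu}(x)|+\sup_y|\theta(t,y)-\theta_\infty|\to0 .
\end{equation}
\item If $\mu>0$, which is always the case when $\cN(0)<N_c(\cE)$, then $\omega(t)=O(e^{-\lambda t})$ for some $\lambda>0$. If $\mu=0$, then $\omega(t)=O(t^{-\lambda})$ with $\lambda>0$ depending only on $d$.
\end{enumerate}
\end{theorem}

The central point is the upper bound on $\theta$. For radiation of temperature $\theta$ the terms in $S$ may be as large as $\theta^5$, and $\theta$ satisfies no maximum principle. However, $N$ is a sub-solution of the heat equation. Together with a barrier for~\eqref{eN}, this reduces the heating to the square of the largest temperature so far, up to a logarithm. For $d\ge3$ this is still too large to be controlled by the total energy. But it is the growth that Kanel'~\cite{Kanel} was able to treat for reaction-diffusion systems with conserved mass; see also~\cite{CGV,Sou,FMT,FMT2}. We borrow his idea of proving a H\"older estimate for a potential of the conserved density.

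The next result describes the loss of photons. It extends the loss formula and the persistence property of~\cite{BILLP}, and shows that condensation, once started, takes place everywhere.

\begin{proposition}\label{pLoss}
The limit $b(t,y)=\lim_{x\to0}n(t,y,x)$ exists for all $t>0$ and $y\in\T$, and
\begin{equation}\label{eLoss}
 \partial_tN=D\Delta N-b^2,\qquad \cN(t)+\int_0^t\avg{b^2}\,ds=\cN(0),
\end{equation}
the first equation holding in the sense of distributions. There is $t_*\in[0,\infty]$ such that $b(t,\cdot)=0$ a.e.\ for $0<t<t_*$, and $\inf_yb(t,y)>0$ for $t>t_*$.
\end{proposition}

Both $t_*<\infty$ and $t_*=\infty$ occur.

\begin{corollary}\label{cMass}
If $\cN(0)>N_c(\cE)$, then $t_*<\infty$, and at least $\cN(0)-N_c(\cE)$ photons are eventually lost. On the other hand, for each $A$ there is $\eps>0$ such that $t_*=\infty$ for all admissible data satisfying~\eqref{eData} and $n_0\le\eps xe^{-x/A}$.
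\end{corollary}

The threshold $N_c(\cE)$ cannot be lowered, since the Planck state is stationary. Our last result has no analogue for~\eqref{eKomp}. Suppose that at every point the radiation is initially a black body at the local temperature. Without transport nothing would happen. With transport, the outcome depends on how the temperature compares with
\[
 \theta_c=\Bigl(\frac{15\,c}{2\pi^4}\Bigr)^{1/3}.
\]

\begin{corollary}\label{cLTE}
Let $\theta_0>0$ be Lipschitz and non-constant, and let $n_0(y,x)=\hat n_{\theta_0(y),0}(x)$. If $\theta_0\le\theta_c$ everywhere, then a condensate forms in finite time. If $\theta_0\ge\theta_c$ everywhere, then the solution converges exponentially to an equilibrium with $\mu>0$.
\end{corollary}

The second alternative is a rigorous form of the ``$\mu$-distortion'' produced by mixing black bodies, which is familiar in cosmology~\cite{KSC}.

Our results have limits. The proof needs $\kappa>0$, whereas many computations neglect heat conduction. Emission, absorption and fluid motion are left out. The algebraic rate is surely not optimal. Finally, as in~\cite{BIP,BILLP}, we have no formula for $\mu$ in terms of the data when photons are lost.

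\subsection*{Plan of this paper}
Section~\ref{sMain} states the main lemmas and deduces Theorem~\ref{tMain} and the corollaries from them. In Section~\ref{sFrozen} we study~\eqref{eN} for a given temperature and prove Proposition~\ref{pLoss}. The temperature bounds are proved in Section~\ref{sTemp}. Section~\ref{sEntropy} contains the entropy identity and the rates of convergence. We use the standard theory of uniformly parabolic equations freely (maximum principles, $W^{2,1}_p$ and Schauder estimates, solvability of the Dirichlet problem); see~\cite{Lie}. All constants may depend on $d,D,c,\kappa$, and we put $\nu=\kappa/c$.

\section{Proof of the main theorem}\label{sMain}

We first set out the ingredients. The longer proofs are given in later sections.

\subsection{Stationary solutions}
The entropy density is
\[
 h(n)=n\log(1+x^2/n)+x^2\log(1+n/x^2).
\]
It also depends on $x$; primes denote derivatives in $n$. We have
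\begin{equation}\label{eh}
 h'(n)=\log\Bigl(1+\frac{x^2}n\Bigr),\qquad h''(n)=-\frac{x^2}{n(n+x^2)},\qquad
 h'(\hat n_{\theta,\mu})=\mu+\frac x\theta,
\end{equation}
and for any positive function $n(x)$,
\begin{equation}\label{eJh}
 J=\theta\,n(n+x^2)\,\partial_x\Bigl(\frac x\theta-h'(n)\Bigr).
\end{equation}

\begin{lemma}\label{lStat}
For constant $\theta>0$, the non-negative solutions of $J(\theta,n)=0$ on $(0,\infty)$ are $0$ and $\hat n_{\theta,\mu}$, $\mu\ge0$. An equilibrium $(\hat n_{\theta,\mu},\theta)$ is determined by its photon number $\cN$ and total energy $\cE$. Moreover $\cN\le N_c(\cE)$, with equality exactly when $\mu=0$.
\end{lemma}

\begin{proof}
By ODE uniqueness, a solution of $J=0$ is zero or everywhere positive. In the latter case~\eqref{eJh} gives $h'(n)=\mu+x/\theta$, and $h'>0$ forces $\mu\ge0$. For two distinct equilibria $(n_i,\theta_i)$, \eqref{eh} gives
\begin{multline*}
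 (\mu_1-\mu_2)(\cN_1-\cN_2)+(\theta_1^{-1}-\theta_2^{-1})(\cE_1-\cE_2)\\
 =\intzi\bigl(h'(n_1)-h'(n_2)\bigr)(n_1-n_2)\,dx+c(\theta_1^{-1}-\theta_2^{-1})(\theta_1-\theta_2)<0.
\end{multline*}
So $\cE_1=\cE_2$ implies $(\mu_1-\mu_2)(\cN_1-\cN_2)<0$. This proves the remaining claims.
\end{proof}

\subsection{The photon equation, and local existence}
For $L\ge1$ define
\[
 \bar n_L(x)=55L^2e^{-x/L},\qquad
 [\theta]=\sup\frac{|\theta(t,y)-\theta(t',y')|}{|y-y'|+|t-t'|^{1/2}} .
\]
In the next two lemmas the temperature is a given function on $[0,T]\times\T$ with
\begin{equation}\label{eClass}
 \Lambda^{-1}\le\theta\le L/2,\qquad[\theta]\le\Lambda,
\end{equation}
and $n_0$ is continuous with $0\le n_0\le\bar n_L$. The function $S$ is still defined by~\eqref{eT}.

\begin{lemma}\label{lFrozen}
Equation~\eqref{eN} has a unique solution on $[0,T]$ with data $n_0$. It has the following properties.
\begin{enumerate}
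\item $0\le n\le\bar n_L$, and $n>0$ for $t>0$ unless $n_0\equiv0$.
\item With $r=\frac12\min\{x,1/x,\sqrt t\}$ and $C=C(L,\Lambda)$,
\begin{equation}\label{eInt}
 rx|\partial_xn|+r|\nabla n|+r^2\bigl(|\partial_tn|+|\nabla^2n|\bigr)\le Ce^{-x/L}.
\end{equation}
On $\{t\ge\delta,\ \delta\le x\le1/\delta\}$, the parabolic $C^{2+1/2}$ norm of $n$ is bounded in terms of $L,\Lambda,\delta$.
\item The one-sided Lipschitz bound
\begin{equation}\label{eOle}
 \partial_xn\ge-3x-13L-\frac1{2t}
\end{equation}
holds. In particular $b=\lim_{x\to0}n$ exists for $t>0$.
\item The loss formula~\eqref{eLoss} holds, and $N\le\sup_yN(0,y)$.
\item $S$ is locally H\"older continuous for $t>0$, and $\partial_tE=D\Delta E-S$ classically.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lStab}
Let $T\le1$. Let $\theta_1,\theta_2$ satisfy~\eqref{eClass}, and let $S_1,S_2$ be the sources obtained from the same $n_0$. Then
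\[
 \|S_1(t)-S_2(t)\|_\infty\le C(L,\Lambda)\,t^{-1/2}\|\theta_1-\theta_2\|_{L^\infty([0,T]\times\T)}.
\]
\end{lemma}

Both lemmas are proved in Section~\ref{sFrozen}. They yield the local theory for the system.

\begin{proposition}\label{pLocal}
For admissible data, \eqref{eN}--\eqref{eT} has a solution on an interval $[0,T]$ whose length depends only on $A$ and $\Lip\theta_0$. Solutions are unique. On any compact time interval a solution satisfies~\eqref{eClass} and $n_0\le\bar n_L$ for some $L,\Lambda$, so that Lemma~\ref{lFrozen} applies to it.
\end{proposition}

\begin{proof}
Let $T\le1$, and for a bounded function $S$ put
\begin{equation}\label{eDuh}
 \Theta[S](t)=e^{\nu t\Delta}\theta_0+\frac1c\int_0^te^{\nu(t-s)\Delta}S(s)\,ds.
\end{equation}
The first term has seminorm $[\,\cdot\,]$ at most $C\Lip\theta_0$. The second has sup norm at most $T\|S\|_\infty/c$ and seminorm at most $CT^{1/2}\|S\|_\infty$. Take $L=4A$ and $\Lambda=2A+C\Lip\theta_0$, and let $X$ be the set of $\theta$ satisfying~\eqref{eClass}. It is complete in the sup norm. For $\theta\in X$, Lemma~\ref{lFrozen} produces a source with $|S|\le C(A)$. Hence $\theta\mapsto\Theta[S]$ maps $X$ into itself for small $T$. By Lemma~\ref{lStab} its Lipschitz constant is at most $C(L,\Lambda)T^{1/2}$. The resulting fixed point solves~\eqref{eT} classically, by Lemma~\ref{lFrozen}(5).

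For any solution, $S$ is bounded on compact time intervals and $\theta=\Theta[S]$. This gives the last claim. For two solutions with the same data, Lemma~\ref{lStab} now gives $\|\theta_1-\theta_2\|_\infty\le CT^{1/2}\|\theta_1-\theta_2\|_\infty$. So they agree for a short time, and by iteration for as long as both exist.
\end{proof}

\subsection{Temperature bounds}
The following estimate is the heart of the paper. It is proved in Section~\ref{sTemp}.

\begin{lemma}\label{lTemp}
Every solution on $[0,T)$ with admissible data satisfies $\theta_-\le\theta\le\theta_+$, where $\theta_\pm>0$ depend only on $A$. Moreover $[\theta]$ is bounded in terms of $A$ and $\Lip\theta_0$.
\end{lemma}

\subsection{Survival of photons, and entropy}
In the next three lemmas $(n,\theta)$ is a global solution with admissible data. The first shows that the condensate cannot absorb all the photons. It replaces the lower bounds that were obtained in~\cite{BIP,BILLP} by comparing two solutions.

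\begin{lemma}\label{lSurv}
For all $t\ge0$,
\[
 \cN(t)\ge\Avg{\inf_{\xi>0}\Bigl(\int_0^\xi\hat n_{\theta_-,0}\,dx+\int_\xi^\infty n_0\,dx\Bigr)}
 \ge\Avg{\intzi\min\{n_0,\hat n_{\theta_-,0}\}\,dx}.
\]
\end{lemma}

Define the entropy and its production by
\begin{gather*}
 \Sigma(t)=\Avg{\intzi h(n)\,dx+c\log\theta},\\
 \cD(t)=\Avg{\kappa\frac{|\nabla\theta|^2}{\theta^2}+\intzi\frac{Dx^2|\nabla n|^2+J^2/\theta}{n(n+x^2)}\,dx}.
\end{gather*}

\begin{lemma}\label{lEnt}
If $n_0\not\equiv0$, then $\Sigma$ is bounded, and $\Sigma(t)-\Sigma(s)=\int_s^t\cD$ for $0<s<t$.
\end{lemma}

\begin{lemma}\label{lRate}
Suppose $n_0\not\equiv0$ and~\eqref{eConv} holds. If $\mu>0$, then $\omega(t)=O(e^{-\lambda t})$ for some $\lambda>0$. If $\mu=0$, then $\omega(t)=O(t^{-\lambda})$ with $\lambda=1/(99(3d+7))$.
\end{lemma}

Lemma~\ref{lSurv} is proved in Section~\ref{sFrozen}, and the other two in Section~\ref{sEntropy}.

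\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{tMain}]
By Lemma~\ref{lTemp}, the maximal solution satisfies~\eqref{eClass} with $L=\max\{4A,2\theta_+\}$ and a fixed $\Lambda$. Lemma~\ref{lFrozen}(1) then gives~\eqref{eBounds}. So $(n(t),\theta(t))$ is admissible with constants independent of $t$, and Proposition~\ref{pLocal} shows that the solution is global. Parts (4) and (5) of Lemma~\ref{lFrozen} show that $\cN$ is non-increasing and $\cE$ is constant.

Let $n_0\not\equiv0$. Then $\cN_\infty>0$ by Lemma~\ref{lSurv}, and $\int_1^\infty\cD<\infty$ by Lemma~\ref{lEnt}. Take any $t_k\to\infty$, and consider $(n,\theta)(t_k+\cdot)$ on the time interval $[0,1]$. Along a subsequence the temperatures converge uniformly. By Lemma~\ref{lFrozen}(2), we may assume that the densities converge in $C^{1,2}$ on compact subsets of $\{x>0\}$. Since $\int_{t_k}^{t_k+1}\cD\to0$, the limit $(n^*,\theta^*)$ is independent of $y$ and satisfies $J(\theta^*,n^*)=0$. By dominated convergence, at time $0$ it has photon number $\cN_\infty>0$ and total energy $\cE$. By Lemma~\ref{lStat} it is, at that time, an equilibrium $(\hat n_{\theta_\infty,\mu},\theta_\infty)$ that does not depend on the sequence, and $\cN_\infty\le N_c(\cE)$.

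Thus $\theta(t)\to\theta_\infty$ uniformly, and $n(t)\to n_\infty:=\hat n_{\theta_\infty,\mu}$ uniformly on $\{x\ge\delta\}$ for every $\delta>0$. For $t\ge1$ and $x<\delta\le1$, \eqref{eOle} gives $n(t,y,x)\le n(t,y,\delta)+C\delta$. Also $n_\infty(x)\le\theta_\infty x$. Hence
\begin{equation}\label{eNearZero}
 \sup_{y,\,x>0}|n(t)-n_\infty|\le\sup_{y,\,x\ge\delta}|n(t)-n_\infty|+C\delta,
\end{equation}
which proves~\eqref{eConv}. If $\cN(0)<N_c(\cE)$, then $\cN_\infty<N_c(\cE)$, so $\mu>0$ by Lemma~\ref{lStat}. The rates are given by Lemma~\ref{lRate}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cMass}]
By~\eqref{eLoss} and Theorem~\ref{tMain},
\[
 \intzi\avg{b^2}\,dt=\cN(0)-\cN_\infty\ge\cN(0)-N_c(\cE),
\]
which gives the first claim. For the second, recall that $\theta_-$ depends only on $A$. If $n_0\le\eps xe^{-x/A}$ with $\eps$ small, then for all $y$ and $\xi$
\[
 \int_0^\xi n_0\,dx\le\eps\min\{\xi^2,A^2\}\le\int_0^\xi\hat n_{\theta_-,0}\,dx.
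\]
Lemma~\ref{lSurv} now gives $\cN(t)\ge\cN(0)$, so $t_*=\infty$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cLTE}]
The data are admissible. Put $a=\pi^4/15$ and $u_0=c\theta_0+a\theta_0^4$. Then $\cE=\avg{u_0}$ and $\cN(0)=\avg{N_c(u_0)}$. In terms of the parameter $\theta$ in~\eqref{eNc},
\[
 N_c'=\frac{6\zeta(3)\theta^2}{c+4a\theta^3},\qquad
 N_c''=\frac{12\zeta(3)\,\theta\,(c-2a\theta^3)}{(c+4a\theta^3)^3}.
\]
So $N_c$ is strictly convex where $\theta\le\theta_c$ and strictly concave where $\theta\ge\theta_c$. Jensen's inequality gives $\cN(0)>N_c(\cE)$ in the first case, and $\cN(0)<N_c(\cE)$ in the second. Now apply Corollary~\ref{cMass} and Theorem~\ref{tMain}.
\end{proof}

\section{Solutions with a prescribed temperature}\label{sFrozen}

Throughout this section $\theta$ satisfies~\eqref{eClass}. We often use the expanded form
\begin{equation}\label{eExp}
 \partial_xJ=\theta x^2\partial_x^2n+(x^2+2n)\partial_xn+(2x-2\theta)n.
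\end{equation}

\subsection{A maximum principle}
All our comparison arguments near $x=0$ reduce to the following lemma, which needs no boundary condition there. For a function $\beta(t,y,x)$ write
\[
 \mathcal L_\beta=\partial_t-D\Delta-\theta x^2\partial_x^2-\beta\partial_x .
\]

\begin{lemma}\label{lMax}
Let $0<R\le\infty$ and $\beta\ge-Lx$. Let $W\in C^{1,2}((t_0,t_1]\times\T\times(0,R))$ satisfy $W\le C(1+x^{-2})$, and $\mathcal L_\beta W\le0$ wherever $W>0$. Suppose that $W_+\to0$ uniformly as $x\to R$, and locally uniformly as $t\to t_0$. Then $W\le0$.
\end{lemma}

\begin{proof}
For $\delta>0$ let $Z=\delta e^{10L(t-t_0)}(1+x^{-3})$. Since $\theta\le L/2$,
\[
 \theta x^2\partial_x^2Z+\beta\partial_xZ\le(6L+3L)Z,
\]
so $\mathcal L_\beta Z>0$. The hypotheses imply $W<Z$ near $x=0$, near $x=R$ and near $t=t_0$. If $W<Z$ fails somewhere, there is a first time and a point at which $W=Z>0$. There $\mathcal L_\beta(W-Z)\ge0$, a contradiction. Now let $\delta\to0$.
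\end{proof}

\subsection{Existence and interior regularity}

\begin{proof}[Proof of Lemma~\ref{lFrozen}: existence and parts (1), (2)]
We begin with (2), for any solution with $0\le n\le\bar n_L$. Fix $(t_0,y_0,x_0)$, let $r=r(t_0,x_0)$, and set
\[
 \tilde n(s,\eta,\xi)=n\bigl(t_0+r^2s,\;y_0+r\eta,\;x_0(1+r\xi)\bigr),\qquad -1<s\le0,\quad|\eta|,|\xi|<1.
\]
With $x=x_0(1+r\xi)$, this function solves
\[
 \partial_s\tilde n=D\Delta_\eta\tilde n+\theta(1+r\xi)^2\partial_\xi^2\tilde n
 +\frac r{x_0}(x^2+2\tilde n)\partial_\xi\tilde n+r^2(2x-2\theta)\tilde n.
\]
Each of $r$, $rx_0$ and $r/x_0$ is at most $1/2$. So the equation is uniformly parabolic with bounded coefficients and H\"older continuous leading coefficients, uniformly in the base point. Also $\tilde n\le Ce^{-x_0/L}$. The interior $W^{2,1}_p$ estimate bounds a H\"older norm of $\tilde n$, and hence of all the coefficients. The Schauder estimate then bounds the $C^{2+1/2}$ norm of $\tilde n$ on a smaller cylinder by $Ce^{-x_0/L}$. This proves (2). In particular,
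\begin{equation}\label{eGrad}
 x^2|\partial_xn|\le C(1+x^2+xt^{-1/2})e^{-x/L}.
\end{equation}
Since $\theta$ does not depend on $x$, the Schauder estimate applied to difference quotients in $x$ also shows that $\partial_xn\in C^{1,2}$ for $t>0$.

Next, $\bar n_L$ is a super-solution. Indeed, with $\xi=x/L$, \eqref{eExp} and $0<\theta\le L/2$ give
\[
 \partial_xJ(\theta,\bar n_L)\le L\bar n_L\Bigl(2\xi-\frac{\xi^2}2-110e^{-\xi}\Bigr)\le0,
\]
because $2\xi-\xi^2/2$ is at most $2$ and is negative for $\xi>4$, while $110e^{-4}>2$.

Choose smooth $n_0^\eps$, compactly supported in $\eps<x<1/\eps$, with $0\le n_0^\eps\le\bar n_L$ and $n_0^\eps\to n_0$ locally uniformly. Solve~\eqref{eN} on $\eps<x<1/\eps$ with these data and zero boundary values. This problem is uniformly parabolic, and the classical comparison principle gives $0\le n^\eps\le\bar n_L$. With this bound the equation is linear with bounded coefficients, so $n^\eps$ exists on all of $[0,T]$. The interior estimates above let us pass to the limit along a subsequence. The usual local barriers at $t=0$ show that the limit takes the data continuously. Positivity follows from the strong maximum principle.
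\end{proof}

\subsection{A one-sided Lipschitz bound}
Bounds of this kind, which go back to Oleinik, were introduced into the subject in~\cite{LLP,BIP,BILLP}. They survive here because differentiating in $x$ produces no derivative of $\theta$.

\begin{proof}[Proof of Lemma~\ref{lFrozen}(3)]
The function $w=-\partial_xn$ satisfies
\[
 \mathcal L_\beta w=-2w^2+(4x-2\theta)w-2n,\qquad\beta=x^2+2\theta x+2n.
\]
Fix $s>0$. For $t>s$ let $U=3x+k$, where $k=13L+\frac1{2(t-s)}$. The function $w\mapsto-2w^2+4xw$ is decreasing for $w\ge x$. So wherever $w>U$,
\begin{align*}
 \mathcal L_\beta(w-U)&\le-2U^2+4xU+\frac1{2(t-s)^2}+3\beta\\
 &=-3x^2-(8k-6\theta)x-\Bigl(2k^2-\frac1{2(t-s)^2}-6n\Bigr)\le0,
\end{align*}
since $6n\le330L^2\le2(13L)^2$. By~\eqref{eGrad}, $w-U$ satisfies the other hypotheses of Lemma~\ref{lMax} on $(s,T]$. Hence $w\le U$, and we let $s\to0$.
\end{proof}

\subsection{Uniqueness and stability}
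In place of the $L^1$ contraction we use the tail
\[
 M(t,y,x)=\int_x^\infty n(t,y,\xi)\,d\xi.
\]
It is uniformly continuous up to $t=0$ and $x=0$. By~\eqref{eInt}, it is a classical solution of
\begin{equation}\label{eM}
 \partial_tM=D\Delta M-J(\theta,n).
\end{equation}
We also note that for any two functions $n_1,n_2$,
\begin{equation}\label{eJdiff}
 J(\theta,n_1)-J(\theta,n_2)=\theta x^2\partial_x(n_1-n_2)+(x^2-2\theta x+n_1+n_2)(n_1-n_2).
\end{equation}

\begin{proof}[Proof of uniqueness in Lemma~\ref{lFrozen}, and of Lemma~\ref{lStab}]
Let $n_1,n_2\le\bar n_L$ be solutions with the same data and with temperatures $\theta_1,\theta_2$. (To prove uniqueness, enlarge $L$ so that this bound holds for both.) Let $W=M_1-M_2$, and define $\mathcal L_\beta$ using $\theta_1$. By~\eqref{eM} and~\eqref{eJdiff},
\begin{equation}\label{eW}
 \mathcal L_\beta W=-(\theta_1-\theta_2)(x^2\partial_xn_2-2xn_2),\qquad\beta=x^2-2\theta_1x+n_1+n_2.
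\end{equation}
If $\theta_1=\theta_2$, Lemma~\ref{lMax} applied to $\pm W$ gives $W=0$. This is uniqueness.

Now let $T\le1$ and $\delta=\|\theta_1-\theta_2\|_\infty$. By~\eqref{eGrad}, the right side of~\eqref{eW} is bounded in absolute value by $C_1\delta t^{-1/2}e^{-x/2L}$. Let $Z=2C_1\delta t^{1/2}e^{Lt}e^{-x/2L}$. Then
\[
 \theta_1x^2\partial_x^2Z+\beta\partial_xZ\le\Bigl(\frac x2-\frac{3x^2}{8L}\Bigr)Z\le LZ,
\]
so $\mathcal L_\beta Z\ge C_1\delta t^{-1/2}e^{-x/2L}$. Lemma~\ref{lMax} applied to $\pm W-Z$ gives
\[
 |W|\le C\delta t^{1/2}e^{-x/2L}.
\]
Put $G=n_1+n_2+x^2-4\theta_1x$. Integrating by parts,
\begin{align*}
 S_1-S_2&=\intzi G\,(n_1-n_2)\,dx-4(\theta_1-\theta_2)E_2\\
 &=(GW)\big|_{x=0}+\intzi W\partial_xG\,dx-4(\theta_1-\theta_2)E_2.
\end{align*}
Since $|\partial_xn_i|=\partial_xn_i+2(\partial_xn_i)_-$ and $n_i$ is bounded, \eqref{eOle} implies
\[
 \intzi|\partial_xn_i|\,e^{-x/2L}\,dx\le C/t.
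\]
Therefore $|S_1-S_2|\le C\delta t^{-1/2}$.
\end{proof}

\subsection{Photon loss}
Fix a smooth non-decreasing function $\chi$ with $\chi=0$ on $(0,1]$ and $\chi=1$ on $[2,\infty)$, and let $\chi_\eps(x)=\chi(x/\eps)$.

\begin{proof}[Proof of Lemma~\ref{lFrozen}(4) and (5)]
Multiply~\eqref{eN} by $\chi_\eps$ and integrate by parts in $x$:
\[
 (\partial_t-D\Delta)\intzi\chi_\eps n\,dx
 =\intzi n\bigl(\theta(x^2\chi_\eps')'+(2\theta x-x^2)\chi_\eps'\bigr)dx-\intzi\chi_\eps'n^2\,dx.
\]
The first term on the right is $O(\eps)$ uniformly. The last integral is bounded and tends to $b^2$ pointwise. Passing to the limit in Duhamel's formula gives
\[
 N(t)=e^{Dt\Delta}N(0)-\int_0^te^{D(t-s)\Delta}b(s)^2\,ds,
\]
which proves (4). In the same way,
\[
 (\partial_t-D\Delta)\intzi x\chi_\eps n\,dx=-\intzi(x\chi_\eps)'J\,dx=-S+O(\eps),
\]
so $E$ solves $\partial_tE=D\Delta E-S$ in the Duhamel sense. Finally, let $t,t'\ge t_0>0$ and $\rho=|y-y'|+|t-t'|^{1/2}$. By~\eqref{eInt} and $n\le\bar n_L$,
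\[
 |n(t,y,x)-n(t',y',x)|\le C\bigl(\rho/r(t_0,x)\bigr)^{1/2}e^{-x/L}.
\]
As $r^{-1/2}$ is integrable at $x=0$, it follows that $S$ is H\"older continuous for $t\ge t_0$. Hence $E$ is a classical solution.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pLoss}]
Only the statement about $t_*$ remains. Fix $s>0$, and let $b_\eps=\intzi\chi_\eps'n\,dx$ for $\eps\le1/2$. Then $b_\eps\to b$ boundedly and pointwise. For $t\ge s$ and $x\le1$, \eqref{eOle} gives $2n\partial_xn+(2x-2\theta)n\ge-Kn$, with $K$ depending on $s$ and $L$. So by~\eqref{eExp},
\[
 (\partial_t-D\Delta+K)b_\eps\ge\rho_\eps:=\intzi n\bigl(\theta(x^2\chi_\eps')''-(x^2\chi_\eps')'\bigr)dx.
\]
The function $(x^2\chi_\eps')''$ is supported in $[\eps,2\eps]$, has integral zero, and has $L^1$ norm independent of $\eps$. Since $n$ has a limit at $x=0$, we get $\rho_\eps\to0$ boundedly and pointwise. Duhamel's formula now yields
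\[
 b(t,y)\ge e^{-K(t-s)}\bigl(e^{D(t-s)\Delta}b(s)\bigr)(y)\qquad\text{for all }t>s,\ y\in\T.
\]
Let $t_*$ be the infimum of the times $s>0$ at which $b(s,\cdot)$ is not a.e.\ zero. The claim follows because the heat kernel on $\T$ has a positive minimum.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lSurv}]
Write $\hat n=\hat n_{\theta_-,0}$ and $P(x)=\int_0^x\hat n$. Since $J(\theta_-,\hat n)=0$ and $\hat n/x^2$ is decreasing,
\[
 J(\theta,\hat n)=(\theta-\theta_-)\,x^4\partial_x(\hat n/x^2)\le0.
\]
Let $H$ solve $\partial_tH=D\Delta H$ with the continuous data $H(0,y)=\inf_x\bigl(P(x)+M(0,y,x)\bigr)$. Set $W=H-P-M$, so that $\partial_xW=n-\hat n$. By~\eqref{eM} and~\eqref{eJdiff},
\[
 \mathcal L_\beta W=J(\theta,\hat n)\le0,\qquad\beta=x^2-2\theta x+n+\hat n.
\]
We have $W\le0$ at $t=0$. Since $H\le P(\infty)$, we also have $W_+\to0$ as $x\to\infty$. Lemma~\ref{lMax} gives $W\le0$, and letting $x\to0$ gives $N\ge H$. Integrating in $y$ proves the first inequality of the lemma. The second is clear.
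\end{proof}

\section{Temperature bounds}\label{sTemp}

This section proves Lemma~\ref{lTemp}. Constants depend only on $A$ (and $d,D,c,\kappa$), and all times lie in $[0,T)$. We use only the parts of Lemma~\ref{lFrozen} that do not involve $\Lambda$.

\subsection{The heating is almost quadratic}
Let
\[
 L(t)=\max\Bigl\{4A,\;2\sup_{[0,t]\times\T}\theta\Bigr\},
\]
and write $L=L(t)$. By Lemma~\ref{lFrozen}, on $[0,t]$ we have $n\le\bar n_L$ and $N\le A^2$. Splitting the integral of $x^2n$ at $x=3L\log L$, we find
\begin{equation}\label{eHeat}
 S\le\bigl(55L^2+9L^2\log^2L\bigr)N+\int_{3L\log L}^\infty x^2\bar n_L\,dx\le CL^2\log^2L
 \qquad\text{on }[0,t].
\end{equation}
In particular, as long as $\theta\le2A$ we have $\theta\le A+Ct$. So there is $\tau\in(0,1]$, depending only on $A$, such that
\begin{equation}\label{eShort}
 \theta\le2A\quad\text{and}\quad E\le C\qquad\text{for }t\le\tau.
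\end{equation}

\subsection{A H\"older estimate for the potential of the energy}
This step follows the idea of~\cite{Kanel}, as developed in~\cite{CGV,FMT}. Put
\[
 u=E+c\theta>0,\qquad p=DE+\kappa\theta,\qquad\sigma=p/u.
\]
Then $\sigma_0\le\sigma\le\sigma_1$, where $\sigma_0=\min\{D,\nu\}$ and $\sigma_1=\max\{D,\nu\}$. By~\eqref{eT} and Lemma~\ref{lFrozen}(5), $\partial_tu=\Delta p$. So $\avg u=\cE\le C$ for all $t$. Let $v(t)$ be the mean-zero solution of $\Delta v=u-\cE$. We claim that for some $\gamma\in(0,1)$,
\begin{equation}\label{eHol}
 \|v(t)\|_{C^\gamma(\T)}\le C\qquad\text{for all }t.
\end{equation}
For $t\le\tau$ this follows from~\eqref{eShort}. For later times, note that $\partial_tv=p-\avg p$. Hence $V=v+\int_0^t\avg p\,ds$ is a classical solution of
\begin{equation}\label{eV}
 \partial_tV=p=\sigma\,(\Delta V+\cE).
\end{equation}
Since $\Delta V+\cE=u>0$, the right side lies between $\sigma_0(\Delta V+\cE)$ and $\sigma_1(\Delta V+\cE)$. Comparison with the two heat equations gives, for $t\ge\tau$,
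\[
 e^{\sigma_0\tau\Delta}V(t-\tau)\le V(t)\le e^{\sigma_1\tau\Delta}V(t-\tau)+\sigma_1\cE\tau.
\]
We have $0\le\avg p\le\sigma_1\cE$, and $\|v\|_{L^1}\le C\|u-\cE\|_{L^1}\le C$ at all times. Since the heat kernels at time $\tau$ are bounded, it follows that $\|v(t)\|_\infty\le C$ for all $t$. So the oscillation of $V$ on $[t-\tau,t]\times\T$ is at most $C$.

The theorem of Krylov and Safonov~\cite{KS} states that a solution of $\partial_tV-\sigma\Delta V=F$ in a parabolic cylinder, with $\sigma$ measurable and $\sigma_0\le\sigma\le\sigma_1$, has $C^\gamma$ seminorm at most $C(\operatorname{osc}V+\|F\|_\infty)$ in the cylinder of half the size with the same top. Here $\gamma$ and $C$ depend only on $d,\sigma_0,\sigma_1$ and the size of the cylinder. Applying this to~\eqref{eV} proves~\eqref{eHol}.

Since $0<c\theta\le u=\cE+\Delta v$ and $\|\Delta e^{\nu s\Delta}v\|_\infty\le Cs^{\gamma/2-1}\|v\|_{C^\gamma}$, we conclude that
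\begin{equation}\label{eMorrey}
 e^{\nu s\Delta}\theta(t)\le Cs^{\gamma/2-1}\qquad\text{for all }t\text{ and all }0<s\le1.
\end{equation}

\subsection{Upper and lower bounds}

\begin{proof}[Proof of Lemma~\ref{lTemp}]
Fix $t$, and let $L=L(t)$ and $s=L^{-1-\gamma/2}$. If $s\le t'\le t$, then Duhamel's formula, \eqref{eHeat} and~\eqref{eMorrey} give
\[
 \theta(t')\le e^{\nu s\Delta}\theta(t'-s)+CsL^2\log^2L\le CL^{1-\gamma^2/4}+CL^{1-\gamma/2}\log^2L.
\]
If $t'<s$ and $t'\le t$, then $\theta(t')\le A+CsL^2\log^2L$. Therefore
\[
 L\le4A+CL^{1-\gamma^2/4}+CL^{1-\gamma/2}\log^2L.
\]
This forces $L\le C$. It proves the upper bound, and shows that $E$ and $|S|$ are bounded.

For the lower bound, the Cauchy--Schwarz inequality gives $\intzi x^2n\,dx\ge E^2/A^2$. So $S\ge E^2/A^2-C\theta$, and
\[
 c\frac d{dt}\avg\theta\ge\frac{(\cE-c\avg\theta)^2}{A^2}-C\avg\theta.
\]
As $\cE\ge c/A$, there is $\delta\in(0,1/A)$, depending only on $A$, such that the right side is positive when $\avg\theta\le\delta$. Thus $\avg\theta\ge\delta$ always. Moreover $c\,\partial_t\theta\ge\kappa\Delta\theta-C\theta$. This gives $\theta\ge e^{-C}/A$ for $t\le1$, and $\theta(t)\ge e^{-C}e^{\nu\Delta}\theta(t-1)\ge\delta/C$ for $t\ge1$.

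Finally, $\theta$ and $S$ are bounded. Duhamel's formula on $[t-1,t]$ therefore bounds $\nabla\theta(t)$ for $t\ge1$, and the estimates following~\eqref{eDuh}, applied on time intervals of length at most one, bound $[\theta]$.
\end{proof}

\section{Entropy and rates of convergence}\label{sEntropy}

In this section $(n,\theta)$ is a global solution with $n_0\not\equiv0$. So~\eqref{eBounds} holds, and $n>0$ for $t>0$. Constants may depend on the solution.

\subsection{The entropy identity}

\begin{proof}[Proof of Lemma~\ref{lEnt}]
Let $h_x=2x\log(1+n/x^2)$ denote the derivative of $h$ in $x$ at fixed $n$. From $\log(1+a)\le\sqrt a$ we get
\begin{equation}\label{ehb}
 0\le h\le2x\sqrt n,\qquad0\le nh'\le x\sqrt n,\qquad0\le h_x\le2\sqrt n.
\end{equation}
So $\Sigma$ is bounded. Let $\psi=\psi_k(x)=\chi(2^kx)\bigl(1-\chi(2^{-k}x)\bigr)$. These cut-offs increase to $1$, and $|x\psi'|+|x^2\psi''|\le C$. By~\eqref{eN}, \eqref{eh} and~\eqref{eJh},
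\begin{align*}
 \frac d{dt}\Avg{\intzi\psi h\,dx}
 &=\Avg{\intzi\psi\,\frac{Dx^2|\nabla n|^2+J^2/\theta}{n(n+x^2)}\,dx}\\
 &\qquad-\Avg{\frac1\theta\intzi\psi J\,dx}-\Avg{\intzi\psi'h'J\,dx}.
\end{align*}
An integration by parts shows that $\intzi\psi J\,dx\to S$ uniformly as $k\to\infty$. In the last term we use $h'\partial_xn=\partial_x(h(n))-h_x$ to write
\[
 \intzi\psi'h'J\,dx=\intzi\Bigl(-\theta(x^2\psi')'h-\theta x^2\psi'h_x+\psi'\,nh'\,(n+x^2-2\theta x)\Bigr)dx.
\]
By~\eqref{ehb}, this is bounded by the integral of $C(1+x^2)\sqrt n$ over the support of $\psi'$, and so it tends to $0$ uniformly. On the other hand, \eqref{eT} gives
\[
 c\frac d{dt}\avg{\log\theta}=\kappa\avg{|\nabla\theta|^2/\theta^2}+\avg{S/\theta}.
\]
Add the two identities, integrate in time, and let $k\to\infty$, using monotone convergence for the production term.
\end{proof}

\subsection{Relative entropy and local equilibria}
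From now on assume~\eqref{eConv}, write $n_\infty=\hat n_{\theta_\infty,\mu}$, and take $t$ large. Let $\Sigma_\infty$ be the entropy of $(n_\infty,\theta_\infty)$, and define
\[
 \cH=\Avg{\intzi\bigl(h(n_\infty)+h'(n_\infty)(n-n_\infty)-h(n)\bigr)dx
 +c\Bigl(\frac\theta{\theta_\infty}-1-\log\frac\theta{\theta_\infty}\Bigr)}.
\]
By~\eqref{eh} and conservation of energy,
\begin{equation}\label{eH}
 \cH(t)=\Sigma_\infty-\Sigma(t)+\mu\,(\cN(t)-\cN_\infty).
\end{equation}
So $\cH\to0$, and
\begin{equation}\label{eHdec}
 \cH(t)+\int_s^t\cD\le\cH(s)\qquad\text{for }s<t,
\end{equation}
with equality if $\mu=0$.

We first show that
\begin{equation}\label{eInterp}
 \omega(t)\le C\,\cH(t)^{1/(3d+7)}.
\end{equation}
On the bounded range of $n$ and $n_\infty$ we have $-h''\ge x^2/(C(1+x^2))$. Hence
\[
 \Avg{\intzi\frac{x^2}{1+x^2}(n-n_\infty)^2\,dx+(\theta-\theta_\infty)^2}\le C\cH.
\]
As $\theta$ is uniformly Lipschitz, $\sup|\theta-\theta_\infty|\le C\cH^{1/(d+2)}$. Let $0<\delta\le1$ and $\eta=\sup_{y,\,x\ge\delta}|n-n_\infty|$. By~\eqref{eInt}, the Lipschitz constant of $n-n_\infty$ in $(y,x)$ on $\{x\ge\delta\}$ is at most $C\delta^{-2}$. So $|n-n_\infty|\ge\eta/2$ on a subset of $\{x\ge\delta\}$ of measure at least $(\eta\delta^2)^{d+1}/C$. This gives $\eta^{d+3}\delta^{2d+4}\le C\cH$. Choosing $\delta=\cH^{1/(3d+7)}$ and using~\eqref{eNearZero} proves~\eqref{eInterp}.

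It remains to bound $\cH$ by $\cD$. As in the entropy method for reaction-diffusion systems~\cite{DF}, we pass through a local equilibrium and then use the conservation laws. Put
\[
 z=\frac n{n+x^2},\qquad g=e^{x/2\theta}\sqrt z,\qquad
 \Gamma(t,y)^2=\intzi x^4e^{-x/\theta}(\partial_xg)^2\,dx.
\]
By~\eqref{eJh},
\[
 \frac{J^2}{\theta\,n(n+x^2)}=4\theta(n+x^2)^2e^{-x/\theta}(\partial_xg)^2,\qquad\text{so}\quad\avg{\Gamma^2}\le C\cD.
\]
Muckenhoupt's criterion~\cite{Muck} says that $\int_1^\infty w_1\phi^2\le4B\int_1^\infty w_2(\phi')^2$ whenever $\phi(1)=0$, where $B=\sup_{\rho>1}\int_\rho^\infty w_1\int_1^\rho w_2^{-1}$. The same holds on $(0,1)$ with $B=\sup_{\rho<1}\int_0^\rho w_1\int_\rho^1w_2^{-1}$. For $w_1=x^2(1+x)e^{-x/\theta}$ and $w_2=x^4e^{-x/\theta}$, both suprema are bounded uniformly for $\theta_-\le\theta\le\theta_+$. Writing $g_1=g(t,y,1)$, we obtain
\begin{equation}\label{eHardy}
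 \intzi x^2(1+x)e^{-x/\theta}(g-g_1)^2\,dx\le C\Gamma^2.
\end{equation}
Define $m(t,y)\ge0$ by $e^{-m/2}=\min\{g_1,1\}$, and let
\[
 \tilde n=\hat n_{\theta,m},\qquad q=(m,1/\theta),\qquad
 \Phi(q)=\Bigl(\intzi\tilde n\,dx,\ \intzi x\tilde n\,dx+c\theta\Bigr).
\]
By~\eqref{eConv}, $q\to q_\infty=(\mu,1/\theta_\infty)$ uniformly in $y$, and $\Phi(q_\infty)=(\cN_\infty,\cE)$. Note also that
\[
 \tilde z:=\frac{\tilde n}{\tilde n+x^2}=e^{-x/\theta-m}.
\]
Finally, for $0<\delta\le1$ let
\[
 Y_\delta=\Bigl(\int_\delta^\infty n\,dx,\ \int_\delta^\infty xn\,dx+c\theta\Bigr).
\]
The Poincar\'e inequality on $\T$ and the Cauchy--Schwarz inequality in $x$ give
\begin{equation}\label{ePoin}
 \avg{|Y_\delta-\avg{Y_\delta}|^2}\le C\cD\Bigl(1+\sup_y\int_\delta^\infty(1+x)^2\,n\Bigl(1+\frac n{x^2}\Bigr)dx\Bigr).
\end{equation}

\subsection{Exponential convergence}

\begin{proof}[Proof of Lemma~\ref{lRate} when $\mu>0$]
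We first show that, with $\eps=\eps(t)=e^{-\theta_-t/2}$,
\begin{equation}\label{eSmall}
 n\le C(x^2+\eps^2).
\end{equation}
Let $a=4/(e^\mu-1)$, $K=(1+a)/\theta_-$, $x_0=1/(4K)$ and $\varphi(x)=ax^2(1-Kx)$. On $(0,x_0]$ we have $\frac34ax^2\le\varphi\le ax^2$ and $0\le\varphi'\le2ax$. It follows that
\[
 \partial_xJ(\theta,\varphi)\le-4a(\theta K-1-a)x^3\le0,\qquad 2\varphi'+2x-2\theta\le-\theta_-.
\]
Since $n_\infty(x_0)\le ax_0^2/4$, there is $t_0$ such that $n(t,y,x_0)\le\varphi(x_0)$ for $t\ge t_0$. Let $k(t)=(\sup n)\,e^{-\theta_-(t-t_0)}$. By~\eqref{eExp},
\[
 \partial_xJ(\theta,\varphi+k)=\partial_xJ(\theta,\varphi)+k\,(2\varphi'+2x-2\theta)\le k'(t).
\]
So $W=n-\varphi-k$ satisfies $\mathcal L_\beta W\le(2\varphi'+2x-2\theta)W$ with $\beta=x^2+2n$. Lemma~\ref{lMax} with $R=x_0$ gives $W\le0$, and~\eqref{eSmall} follows. In particular $b\le C\eps^2$, and so $0\le\cN(t)-\cN_\infty\le C\eps^4$.

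Write $\|w\|^2=\intzi(1+x)w^2\,dx$. For large $t$ we have $m\ge\mu/2$ and $e^{-m/2}=g_1$. With $F(w)=w/\sqrt{1-w^2}$,
\[
 \sqrt n=xF(e^{-x/2\theta}g),\qquad\sqrt{\tilde n}=xF(e^{-x/2\theta}g_1).
\]
For $x\ge\eps$, \eqref{eSmall} keeps both arguments of $F$ a fixed distance below $1$, where $F$ is Lipschitz. For $x\le\eps$ we have $n+\tilde n\le C\eps^2$. Thus~\eqref{eHardy} gives
\begin{equation}\label{eLoc}
 \bigl\langle\|\sqrt n-\sqrt{\tilde n}\|^2\bigr\rangle\le C(\cD+\eps^3).
\end{equation}
Next, by~\eqref{eSmall} and the Cauchy--Schwarz inequality,
\[
 |\Phi(q)-Y_\eps|\le C\|\sqrt n-\sqrt{\tilde n}\|+C\eps^3,\qquad|\avg{Y_\eps}-\Phi(q_\infty)|\le C\eps^3,
\]
and the right side of~\eqref{ePoin} with $\delta=\eps$ is at most $C\cD$. Hence $\avg{|\Phi(q)-\Phi(q_\infty)|^2}\le C(\cD+\eps^3)$. Since $\mu>0$, the map $\Phi$ is smooth near $q_\infty$, and its derivative there is
\[
 -\intzi\begin{pmatrix}1&x\\x&x^2\end{pmatrix}n_\infty\Bigl(1+\frac{n_\infty}{x^2}\Bigr)dx-\begin{pmatrix}0&0\\0&c\theta_\infty^2\end{pmatrix},
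\]
which is negative definite. So $|q-q_\infty|\le C|\Phi(q)-\Phi(q_\infty)|$ for large $t$. Also $\|\sqrt{\tilde n}-\sqrt{n_\infty}\|\le C|q-q_\infty|$. Together with~\eqref{eLoc}, this gives
\begin{equation}\label{eHell}
 \bigl\langle\|\sqrt n-\sqrt{n_\infty}\|^2+(\theta-\theta_\infty)^2\bigr\rangle\le C(\cD+\eps^3).
\end{equation}

Because $-h''\le1/n$, the $x$-integrand in $\cH$ is at most
\[
 n\log\frac n{n_\infty}-n+n_\infty\le C\Bigl(1+\log_+\frac n{n_\infty}\Bigr)(\sqrt n-\sqrt{n_\infty})^2.
\]
By~\eqref{eSmall}, $n/n_\infty\le Ce^{x/\theta_\infty}(1+\eps^2/x^2)$. So this integrand is at most $C(1+x)(\sqrt n-\sqrt{n_\infty})^2$ for $x\ge\eps$, and at most $C\eps^2(1+\log(\eps/x))$ for $x\le\eps$. Now~\eqref{eHell} yields $\cH\le C(\cD+\eps^3)$. Inserting this in~\eqref{eHdec}, and using that $\cH$ is non-increasing, we get
\[
 (1+C^{-1})\,\cH(t+1)\le\cH(t)+\eps(t)^3.
\]
Hence $\cH$ decays exponentially, and by~\eqref{eInterp} so does $\omega$.
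\end{proof}

\subsection{Algebraic convergence to the Planck state}

\begin{proof}[Proof of Lemma~\ref{lRate} when $\mu=0$]
We claim that $\cH\le C\cD^{1/100}$. As $\cH$ is bounded, we may assume $\cD\le1$. Since $z<1$, for $0<\rho<1$ we have
\[
 g_1\le g(t,y,\rho)+C\rho^{-3/2}\Gamma\le1+C\rho+C\rho^{-3/2}\Gamma.
\]
Optimizing in $\rho$, and using that $g_1$ is bounded, gives $0\le g_1-e^{-m/2}\le C\Gamma^{2/5}$. Next,
\[
 n-\tilde n=x^2\Bigl(1+\frac n{x^2}\Bigr)\Bigl(1+\frac{\tilde n}{x^2}\Bigr)(\sqrt z+\sqrt{\tilde z})\,e^{-x/2\theta}(g-e^{-m/2}).
\]
Let $0<\delta\le1$. For $x\ge\delta$, the product of the two large parentheses is at most $C\delta^{-4}$. Also $x^2(z+\tilde z)\le n+\tilde n$. So the Cauchy--Schwarz inequality and~\eqref{eHardy} give
\[
 I:=\intzi(1+x)|n-\tilde n|\,dx\le C\delta+C\delta^{-4}(\Gamma+\Gamma^{2/5}).
\]
Take $\delta=\cD^{1/25}$ (or let $\delta\to0$ if $\cD=0$). Then $\avg I\le C\delta$. We also have
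\[
 |\Phi(q)-Y_\delta|\le C(I+\delta),\qquad|\avg{Y_\delta}-(\cN(t),\cE)|\le C\delta,
\]
and the right side of~\eqref{ePoin} is at most $C\cD/\delta\le C\delta^2$. Therefore
\begin{equation}\label{ePhi}
 \avg{|\Phi(q)-(\cN(t),\cE)|}\le C\delta.
\end{equation}

Let $\tilde\Sigma$ be the entropy of $(\tilde n,\theta)$. By the concavity of $h$ and $\log$, together with~\eqref{eh} and~\eqref{ePhi},
\[
 \Sigma_\infty-\tilde\Sigma\le\avg{q\cdot(\Phi(q_\infty)-\Phi(q))}\le\avg m\,(\cN_\infty-\cN(t))+C\delta\le C\delta,
\]
where we used that $q$ is bounded, $m\ge0$ and $\cN$ is non-increasing. Since $h$ is concave and increasing with $h(0)=0$, \eqref{ehb} gives
\[
 |h(\tilde n)-h(n)|\le h(|n-\tilde n|)\le2x|n-\tilde n|^{1/2}.
\]
By H\"older's inequality and the exponential decay of $n$ and $\tilde n$, it follows that $|\tilde\Sigma-\Sigma|\le C\avg I^{1/4}\le C\delta^{1/4}$. Hence, by~\eqref{eH}, $\cH=\Sigma_\infty-\Sigma\le C\cD^{1/100}$, as claimed.

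Consequently $\cH'=-\cD\le-\cH^{100}/C$ for almost every large $t$. So $\cH\le Ct^{-1/99}$, and~\eqref{eInterp} completes the proof.
\end{proof}

\end{document}
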